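\documentclass[a4paper,leqno]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{font=\normalfont}
\usepackage{hyperref}

\counterwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{que}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\defn}[1]{\textsl{#1}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\NN}{\mathbb N}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
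\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\MH}{MH}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\idim}{idim}

\title[Noetherian magnitude cohomology]{Noetherian magnitude cohomology characterizes complexes of oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The magnitude cohomology of a finite metric space $X$ is the Yoneda algebra of its distance algebra $\Sigma_X$.
We show that, over any field, this ring is noetherian if and only if $X$ is the set of topes of a complex of oriented matroids with a weighted Hamming metric.
These are also exactly the spaces for which $\Sigma_X$ satisfies the finite generation condition (Fg) from the theory of support varieties.
In particular, a connected graph is the tope graph of an oriented matroid precisely when its distance algebra is self-injective and has a noetherian Yoneda algebra.
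For a complex of oriented matroids, we resolve the diagonal bimodule by bimodules induced from faces.
This shows that $\Sigma_X$ is Gorenstein, and determines its Hochschild cohomology modulo nilpotents in terms of chains of flats.
We also show that the magnitude Betti numbers of a connected graph have exponential growth unless the graph is a partial cube.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Hepworth and Willerton~\cite{HW17} attached to every graph a bigraded homology theory whose Euler characteristic is Leinster's magnitude.
The dual theory carries a noncommutative product~\cite{Hep22}.
For a finite metric space $X$, Asao and Ivanov~\cite{AI24} identified the resulting ring $\MH^*(X)$ with the Yoneda algebra of a finite-dimensional algebra $\Sigma_X$, the \emph{distance algebra} of $X$.

Chan and Xing~\cite{CXa,CXb} proposed to characterize the spaces whose distance algebras are homologically well behaved.
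They found that $\Sigma_G$ has infinite global dimension for every connected graph $G$ with an edge, and they described the graphs for which it is self-injective~\cite{CXb}.
They then proved that $\Sigma_G$ is Gorenstein when $G$ is the Hasse graph of a finite distributive lattice~\cite{CXa}.

In commutative algebra, the class between regular and Gorenstein local rings is that of complete intersections.
By a theorem of B{\o}gvad and Halperin~\cite{BH86}, these are the local rings whose Yoneda algebra is noetherian.
For a finite-dimensional algebra, the corresponding role is played by the condition (Fg) of~\cite{SS04,EHSST04}: the Hochschild cohomology ring is noetherian, and the Yoneda algebra is a finite module over it.
This condition implies the Gorenstein property, and it is the hypothesis under which modules have a good theory of support varieties.
It leads to the following problem.

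\begin{que}\label{que:main}
For which finite metric spaces $X$ is $\MH^*(X)$ noetherian? For which of them does $\Sigma_X$ satisfy (Fg)?
\end{que}

We answer both parts completely.
The answer involves the \emph{complexes of oriented matroids}, or \emph{COMs}, of Bandelt, Chepoi and Knauer~\cite{BCK18}.
The model example of a COM is a real hyperplane arrangement restricted to an open convex set.
Its \emph{topes} are the chambers that meet this set.
Give each hyperplane a positive weight, and let the distance between two topes be the total weight of the hyperplanes separating them.
We call the resulting metric space a \emph{tope space}; see Definition~\ref{def:com} for the general case.
Trees, median graphs, Hasse graphs of distributive lattices and Cayley graphs of finite Coxeter groups are all tope spaces.

\begin{main}\label{main:classification}
\textnormal{(see Theorem~\ref{thm:fg} and Theorem~\ref{thm:converse})}
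Let $X$ be a finite metric space and let $\Bbbk$ be a field. The following are equivalent.
\begin{enumerate}
\item The ring $\MH^*(X;\Bbbk)$ is left (equivalently, right) noetherian.
\item The ring $\MH^*(X;\Bbbk)$ is a finite module over a finitely generated central subalgebra.
\item The distance $\Bbbk$-algebra $\Sigma_X$ satisfies \textnormal{(Fg)}.
\item $X$ is isometric to a tope space of a COM.
\end{enumerate}
If $X$ is a connected graph with its path metric, then \textnormal{(4)} says that it is the tope graph of a COM.
\end{main}

No assumption is made on $X$: the hyperplanes, the faces and the elimination axiom are all consequences of the ascending chain condition.
The theorem shows that conditions (1)--(3) do not depend on the field.
For graphs they can be tested in polynomial time, by the recognition algorithm of Knauer and Marc~\cite{KM20}.
The theorem also gives a homological description of oriented matroids, namely that their tope graphs are the connected graphs for which $\Sigma_G$ is self-injective and $\MH^*(G;\Bbbk)$ is noetherian (Corollary~\ref{cor:om}).

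The second result describes the algebras in this class.
A COM has \emph{flats}, each with a rank $r(U)$, and the rank $\rk\cL$ of the COM is the largest of these.
Part (3) below is an analogue of Quillen's description of the spectrum of group cohomology~\cite{Qui71}.

\begin{main}\label{main:structure}
\textnormal{(see Theorem~\ref{thm:fg}, Corollary~\ref{cor:gorenstein} and Theorem~\ref{thm:centre})}
Let $X$ be a tope space of a COM $\cL$, and let $\Sigma$ be its distance algebra over a commutative noetherian ring $R$.
\begin{enumerate}
\item There are classes $\chi_U\in\HH^{2r(U)}(\Sigma)$, indexed by the non-empty flats, such that $\HH^*(\Sigma)$ and $\MH^*(X;R)$ are finite modules over the $R$-algebra that they generate.
\item The dualizing bimodule $\Hom_R(\Sigma,R)$ has projective dimension at most $\rk\cL$ on each side. In particular, $\Sigma$ is a Gorenstein $R$-algebra if $R$ is Gorenstein.
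\item If $R$ is a field, then $\HH^*(\Sigma)$ modulo nilpotents is isomorphic to the graded centre of $\MH^*(X;R)$. The monomials $\chi_{U_1}\cdots\chi_{U_m}$ with $m\geq0$ and $U_1\supseteq\cdots\supseteq U_m$ form a basis of this ring, and its Krull dimension is $\rk\cL$.
\end{enumerate}
\end{main}

For the lattice of order ideals of a poset $P$, part (2) recovers the Gorenstein theorem of~\cite{CXa}, with the width of $P$ as the bound.
The ring in (3) is then the Stanley--Reisner ring of the complex of antichains of $P$.

One step in the proof of Theorem~\ref{main:classification} uses only the growth of the Betti numbers $b_n(X):=\dim_\Bbbk\MH^n(X;\Bbbk)$.
Recall that a \emph{partial cube} is an isometric subgraph of a hypercube.

\begin{main}\label{main:growth}
\textnormal{(see Corollary~\ref{cor:growth})}
If a finite connected graph $G$ is not a partial cube, then $\limsup_n b_n(G)^{1/n}>1$ over every field.
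\end{main}

Growth does not suffice for Theorem~\ref{main:classification}.
Example~\ref{eg:polynomial} is a partial cube whose Betti numbers grow quadratically and whose magnitude cohomology is not noetherian.
We do not classify the partial cubes of polynomial growth.

The closest earlier work, besides~\cite{CXa,CXb}, concerns arrangements.
Koizumi and Liu~\cite{KL26} began the study of their magnitude homology, and Koizumi~\cite{Koi26a} computed it by localization and a periodicity theorem.
Liu~\cite{Liu26} determined the cohomology ring over $\mathbb F_2$, and Koizumi~\cite{Koi26b} extended these results to oriented matroids.
Our Proposition~\ref{prop:weights}(1) is their additive calculation, reproved for COMs.
What is new on this side is that the periodicity comes from an exact sequence of bimodules, so that it applies to all modules and extends from a face to the whole space.
That sequence is a simplicial replacement, like the resolution in~\cite{CXa}, and it is modelled on the complex defining Alvis--Curtis duality~\cite{CR01}.
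The converse direction combines the ghost lemma with theorems of Stephenson--Zhang~\cite{SZ97} and Knauer--Marc~\cite{KM20}.

\medskip
\noindent
\textbf{Organization of the paper.}
Section~\ref{sec:prelim} collects what we need about distance algebras and COMs.
Section~\ref{sec:resolution} constructs the bimodule resolution, and Section~\ref{sec:fg} deduces finite generation from it.
Section~\ref{sec:converse} proves the converse, which completes Theorem~\ref{main:classification}, and proves Theorem~\ref{main:growth}.
Section~\ref{sec:centre} completes Theorem~\ref{main:structure}.
Section~\ref{sec:growth} contains the example on growth.

\medskip
\noindent
\textbf{Conventions and notation.}
The letter $R$ stands for a commutative noetherian ring and $\Bbbk$ for a field.
Metric spaces are finite and non-empty.
Modules are right modules unless we say otherwise, and $D:=\Hom_R(-,R)$.
For a finite poset $W$, we write $\widetilde C_\bullet(W)$ for the augmented chain complex of its order complex, and topological terms applied to $W$ refer to that order complex.
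The indicator vector of a subset $U\subseteq E$ is $\one_U\in\NN^E$, where $\NN=\mathbb Z_{\geq0}$.

\medskip
\noindent
\textbf{Use of AI.}
The arguments and the text of this paper were produced by an AI system. No proof depends on a machine computation.

\section{Preliminaries}\label{sec:prelim}

\subsection{Distance algebras}

Let $(X,d)$ be a metric space. The \defn{interval} between $x$ and $z$ is
\[
 [x,z]:=\{y\in X\mid d(x,y)+d(y,z)=d(x,z)\}.
\]
The \defn{distance algebra} $\Sigma=\Sigma_X$ is the free $R$-module on the symbols $b_{xy}$ for $x,y\in X$, with multiplication
\[
 b_{xy}b_{y'z}=\begin{cases}b_{xz},&y=y'\in[x,z],\\0,&\text{otherwise.}\end{cases}
\]
Put $e_x:=b_{xx}$, $P_x:=e_x\Sigma$ and $I_x:=D(\Sigma e_x)$.
The $b_{xy}$ with $x\neq y$ span a nilpotent ideal $J$, and we set $S_x:=P_x/P_xJ$ and $S=S_X:=\bigoplus_xS_x$.
By~\cite{AI24}, the magnitude cohomology ring is
\[
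 \MH^*(X;R)=\Ext^*_\Sigma(S,S),
\]
and the reader may take this as its definition.
The anti-involution $b_{xy}\mapsto b_{yx}$ of $\Sigma$ makes this ring isomorphic to its opposite, so it is left noetherian if and only if it is right noetherian.

For a non-empty subset $Y\subseteq X$ with the induced metric, put $e_Y:=\sum_{y\in Y}e_y$, so that $\Sigma_Y=e_Y\Sigma e_Y$.
We use the following terms.
\begin{itemize}
\item $Y$ is \defn{convex} if $[y,y']\subseteq Y$ for all $y,y'\in Y$.
\item $Y$ is \defn{antipodal} if for each $y\in Y$ there is $y'\in Y$ with $Y\subseteq[y,y']$.
\item A \defn{gate} of $z\in X$ in $Y$ is a point $g\in Y$ with $g\in[z,y]$ for all $y\in Y$. The set $Y$ is \defn{gated} if every $z\in X$ has a gate in $Y$.
\item An \defn{edge} is a convex set with two elements. Every edge is antipodal. The edges form the \defn{edge graph} of $X$.
\end{itemize}
A connected graph with its path metric is its own edge graph.

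\begin{lem}[{cf.\ \cite{CXb}}]\label{lem:gate}
Let $Y\subseteq X$ be non-empty and let $z\in X$.
\begin{enumerate}
\item If $g$ is a gate of $z$ in $Y$, then multiplication by $b_{zg}$ and by $b_{gz}$ gives isomorphisms $e_g\Sigma_Y\cong e_z\Sigma e_Y$ and $\Sigma_Ye_g\cong e_Y\Sigma e_z$.
\item If $R=\Bbbk$ and $e_Y\Sigma e_z$ is a projective left $\Sigma_Y$-module, then $z$ has a gate in $Y$.
\item If $X=[x,x']$, then $P_x\cong I_{x'}$. In particular, the distance $\Bbbk$-algebra of an antipodal space is self-injective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The maps send a basis to a basis.

(2) The module $e_Y\Sigma e_z$ has dimension $|Y|$, and so does every indecomposable projective.
Hence there is an isomorphism $\Sigma_Ye_g\cong e_Y\Sigma e_z$ for some $g\in Y$.
It sends $e_g$ to a multiple of $b_{gz}$, so $b_{yg}b_{gz}\neq0$ for all $y\in Y$.

(3) The multiplication $e_x\Sigma\times\Sigma e_{x'}\to Rb_{xx'}$ is a perfect pairing.
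\end{proof}

\subsection{Hochschild cohomology}

The ring $\HH^*(\Sigma)$ is graded commutative.
A class $h\in\HH^n(\Sigma)$ is a morphism $\Sigma\to\Sigma[n]$ in the derived category of bimodules, so it gives morphisms $h_N\colon N\to N[n]$ that are natural in the complex $N$.
We let $h$ act on $\Ext^*_\Sigma(M,N)$ through $h_N$.
If $n$ is even, this agrees with the action through $h_M$.
The ring homomorphism
\[
 \varphi\colon\HH^*(\Sigma)\longrightarrow\MH^*(X;R),\qquad h\longmapsto h_S,
\]
has its image in the graded centre~\cite{SS04}.
For $R=\Bbbk$, the algebra $\Sigma$ satisfies \defn{(Fg)} if $\HH^*(\Sigma)$ is noetherian and $\MH^*(X;\Bbbk)$ is a finite module over it.

We compute $\HH^*(\Sigma)$ with the bar resolution $\mathrm{Bar}_X$ relative to the separable subalgebra $\bigoplus_xRe_x$.
An $n$-cochain $c$ then assigns a multiple of $b_{x_0x_n}$ to each string $(b_{x_0x_1},\dots,b_{x_{n-1}x_n})$.
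Two operations on cochains commute with the differential.
\begin{itemize}
\item Restriction to the strings in a subspace $Y$ gives $\rho_Y\colon\HH^*(\Sigma_X)\to\HH^*(\Sigma_Y)$.
\item Give $X\times X'$ the sum metric, so that $\Sigma_{X\times X'}=\Sigma_X\otimes_R\Sigma_{X'}$. The formula
\begin{equation}\label{eq:tensor-one}
 (c\otimes1)(a_1\otimes a_1',\dots,a_n\otimes a_n'):=c(a_1,\dots,a_n)\otimes a_1'\cdots a_n'
\end{equation}
gives a map $h\mapsto h\otimes1$ from $\HH^*(\Sigma_X)$ to $\HH^*(\Sigma_{X\times X'})$.
\end{itemize}

\begin{lem}\label{lem:restriction}
For $h\in\HH^n(\Sigma_X)$ and a $\Sigma_X$-module $N$, the exact functor $(-)e_Y$ sends $h_N$ to $(\rho_Yh)_{Ne_Y}$.
\end{lem}

\begin{proof}
The morphism $h_N$ is represented by $N\xleftarrow{\sim}N\otimes_{\Sigma_X}\mathrm{Bar}_X\to N[n]$, where the second map is given by a cocycle for $h$.
The inclusion $Ne_Y\otimes_{\Sigma_Y}\mathrm{Bar}_Y\to(N\otimes_{\Sigma_X}\mathrm{Bar}_X)e_Y$ is a map of resolutions of $Ne_Y$, and composing with it restricts the cocycle.
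\end{proof}

\subsection{Complexes of oriented matroids}

Let $E$ be a finite set. For sign vectors $F,F'\in\{0,+,-\}^E$, put
\[
 Z(F):=\{i\mid F_i=0\},\qquad\Sep(F,F'):=\{i\mid F_i=-F'_i\neq0\}.
\]
The composition $F\circ F'$ agrees with $F$ outside $Z(F)$ and with $F'$ on $Z(F)$.
We write $F\leq F'$ if $F_i\in\{0,F'_i\}$ for all $i$.

\begin{dfn}[\cite{BCK18}]\label{def:com}
A \defn{COM} is a non-empty set $\cL\subseteq\{0,+,-\}^E$ satisfying the following for all $F,F'\in\cL$.
\begin{enumerate}
\item[(FS)] $F\circ(-F')\in\cL$.
\item[(SE)] For each $i\in\Sep(F,F')$, there is $F''\in\cL$ with $F''_i=0$ that agrees with $F\circ F'$ outside $\Sep(F,F')$.
\end{enumerate}
An \defn{oriented matroid} is a COM containing $0$.
The \defn{topes} of $\cL$ are the elements of $X:=\cL\cap\{+,-\}^E$.
If $X\neq\emptyset$ and $w_i>0$ for $i\in E$, then $X$ with the metric $d(x,y):=\sum_{i\in\Sep(x,y)}w_i$ is a \defn{tope space} of $\cL$.
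\end{dfn}

A COM is closed under composition, since $F\circ F'=F\circ(-(F\circ(-F')))$.
In a tope space, $y\in[x,z]$ if and only if $y_i\in\{x_i,z_i\}$ for all $i$.
So $\Sigma_X$ does not depend on the weights $w_i$, and it is $\NN^E$-graded by $\deg b_{xy}:=\one_{\Sep(x,y)}$.
The edge graph of $X$ is the \defn{tope graph} of $\cL$.
One may delete the constant coordinates and keep one coordinate from each parallel class without changing this graph.
It is then an isometric subgraph of the cube $\{+,-\}^E$, so its path metric makes it a tope space~\cite{BCK18}.

We will use the following theorem in the proof of the converse.

\begin{thm}[{Knauer--Marc \cite[Theorem 1.1]{KM20}}]\label{thm:km}
A finite graph is the tope graph of a COM if and only if it is a partial cube in which every convex antipodal subset is gated.
\end{thm}

For a sign vector $\sigma$, the set $\cL^\sigma:=\{F\in\cL\mid F\geq\sigma\}$ is a COM whenever it is non-empty, as one sees directly from the axioms.

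Now let $\cL$ have a tope. The \defn{face} of $F\in\cL$ is $X_F:=\{x\in X\mid x\geq F\}$.
It is gated, and the gate of $x$ is $F\circ x$.
It is also antipodal, because $X_F=[F\circ x,F\circ(-x)]$ for every $x$.
The sets $U=Z(F)$ with $F\in\cL$ are the \defn{flats}.
Since $\cL$ is closed under composition, the restrictions $\cL|_U$ and $\cL^F|_U$ are equal.
This set is an oriented matroid on $U$, and restriction to $U$ identifies $X_F$ with its tope space $X|_U$.
Its flats are the flats of $\cL$ contained in $U$.
Let $r(U)$ be its rank, that is, the largest number of members in a chain of non-empty flats contained in $U$.
Put $\rk\cL:=\max_Ur(U)$.

\begin{eg}\label{eg:lattice}
Let $P$ be a finite poset, and let $\cL$ consist of the sign vectors of the points $t\in\mathbb R^P$ with $t_a>t_b$ whenever $a<b$.
This is the COM of the coordinate hyperplanes in an open convex cone.
Its topes correspond to the order ideals of $P$, and its tope graph is the Hasse graph of the lattice $\mathcal J(P)$ of order ideals.
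Its flats are the antichains and its faces are cubes, so $\rk\cL$ is the width of $P$.
\end{eg}

\subsection{Topological tools}

We use Quillen's fibre lemma in the following form~\cite[Theorem 10.5]{Bjo95}.
An inclusion of finite posets $W'\subseteq W$ is a homotopy equivalence if $\{F'\in W'\mid F'\geq F\}$ is contractible for each $F\in W$.

We also use the sphericity theorem~\cite[Section 4.3]{BLSWZ}.
If $\cL$ is an oriented matroid of rank $r\geq1$, then the order complex of $\cL\setminus\{0\}$ is a sphere of dimension $r-1$.

The next lemma is due to Bandelt, Chepoi and Knauer~\cite{BCK18}. We include a short proof.

\begin{lem}\label{lem:contractible}
Every COM is a contractible poset.
\end{lem}

\begin{proof}
Use induction on $|\cL|$, the case $|\cL|=1$ being clear.
Choose a coordinate $i$ that is not constant on $\cL$.
By (FS) and (SE) it takes all three values, so the sets $\cL_s:=\{F\in\cL\mid F_i=s\}$ for $s\in\{0,+,-\}$ are smaller COMs.

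For $F\in\cL_0\cup\cL_+$, the set $\{F'\in\cL_+\mid F'\geq F\}$ contains $F\circ F''$ for any $F''\in\cL_+$.
It is therefore a smaller COM too.
By induction and the fibre lemma, $\cL_0\cup\cL_+\simeq\cL_+$ is contractible, and likewise for $\cL_0\cup\cL_-$.
The order complexes of these two lower sets cover that of $\cL$, and they meet in that of $\cL_0$, which is contractible.
\end{proof}

\section{A bimodule resolution from chains of faces}\label{sec:resolution}

In this section, $X$ is a tope space of a COM $\cL$ on a set $E\neq\emptyset$, and $\Sigma$ is its distance $R$-algebra.
Put $\cL^\times:=\cL\setminus\{0\}$, so that $\cL^\times=\cL$ unless $\cL$ is an oriented matroid.

\subsection{The complex}

For $F\in\cL$, put $e_F:=e_{X_F}$ and $\Sigma_F:=e_F\Sigma e_F$, and consider the $\NN^E$-graded bimodule
\[
 C_F:=\Sigma e_F\otimes_{\Sigma_F}e_F\Sigma.
\]
By Lemma~\ref{lem:gate}(1), both $\Sigma e_F$ and $e_F\Sigma$ are projective over $\Sigma_F$.
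Hence $C_F$ is projective as a left $\Sigma$-module and as a right $\Sigma$-module.

If $F\geq F'$, then $X_F\subseteq X_{F'}$, and there is a bimodule map $\mu\colon C_F\to C_{F'}$ given by $a\otimes b\mapsto a\otimes b$.
These maps are compatible with each other and with the multiplication maps $C_F\to\Sigma$.
For $k\geq0$, let
\[
 \cB_k:=\bigoplus_{F_\ast}C_{F_0}^{(F_\ast)},
\]
where $F_\ast=(F_0>\cdots>F_k)$ runs through the chains in $\cL^\times$ and the superscript labels the summand.
Write $F_\ast^{\widehat l}$ for the chain with $F_l$ removed, and set
\[
 d\bigl(p^{(F_\ast)}\bigr):=\mu(p)^{(F_\ast^{\widehat0})}+\sum_{l=1}^k(-1)^lp^{(F_\ast^{\widehat l})}\qquad(k\geq1).
\]
This defines a complex $\cB$ of graded bimodules, which vanishes above degree $\rk\cL$.
Multiplication gives an augmentation $\cB_0\to\Sigma$.
We denote by $\widetilde\cB$ the augmented complex, with $\Sigma$ in degree $-1$.

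If $0\in\cL$, then $X=-X$, and $\iota(b_{xy}):=b_{-x,-y}$ defines an involution of $\Sigma$.
For a right module or bimodule $M$, let $M_\iota$ be $M$ with the right action twisted by $\iota$.
Thus $e_x\Sigma_\iota e_y=Rb_{x,-y}$.

\begin{thm}\label{thm:resolution}
\begin{enumerate}
\item If $0\notin\cL$, then $\widetilde\cB$ is exact.
\item If $\cL$ is an oriented matroid of rank $r$, then there is an exact sequence of bimodules
\begin{equation}\label{eq:periodicity}
 0\longrightarrow\Sigma_\iota\xrightarrow{\ \kappa\ }\cB_{r-1}\longrightarrow\cdots\longrightarrow\cB_0\longrightarrow\Sigma\longrightarrow0,
\end{equation}
in which $\kappa$ raises degrees by $\one_E$.
\end{enumerate}
\end{thm}

All terms in these bounded sequences are projective on each side.
They therefore stay exact after applying $M\otimes_\Sigma-$ for any module $M$.

\begin{eg}
For $X=\{+,-\}$, the sequence \eqref{eq:periodicity} reads
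\[
 0\to\Sigma_\iota\to(\Sigma e_+\otimes_Re_+\Sigma)\oplus(\Sigma e_-\otimes_Re_-\Sigma)\to\Sigma\to0.
\]
It is the usual periodicity sequence of this Nakayama algebra.
\end{eg}

\subsection{Exactness}

Fix $x,y\in X$, and let $I:=E\setminus\Sep(x,y)$. For $F\in\cL$, put
\[
 T(F):=\{i\in I\mid F_i=-x_i\}.
\]
Note that $F\geq F'$ implies $T(F)\supseteq T(F')$.

\begin{lem}\label{lem:components}
The $R$-module $e_xC_Fe_y$ is free on the element $c^F:=b_{x,F\circ x}\otimes b_{F\circ x,y}$, which has degree $\one_{\Sep(x,y)}+2\cdot\one_{T(F)}$.
For $F\geq F'$, we have $\mu(c^F)=c^{F'}$ if $T(F)=T(F')$, and $\mu(c^F)=0$ otherwise.
Multiplication sends $c^F$ to $b_{xy}$ if $T(F)=\emptyset$, and to $0$ otherwise.
\end{lem}

\begin{proof}
The first assertion follows from $e_x\Sigma e_F=b_{x,F\circ x}\Sigma_F\cong e_{F\circ x}\Sigma_F$.
Along the sequence $x,F\circ x,y$, a coordinate changes once if it lies in $\Sep(x,y)$, twice if it lies in $T(F)$, and not at all otherwise.
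This gives the degree.

Since $F'\circ x$ is the gate of $x$ in $X_{F'}$ and $F\circ x\in X_{F'}$, we have
\[
 \mu(c^F)=b_{x,F'\circ x}\otimes b_{F'\circ x,F\circ x}\,b_{F\circ x,y}.
\]
A product $b_{uv}b_{vw}$ is $b_{uw}$ if these two expressions have the same degree, and is zero otherwise.
The remaining assertions follow.
\end{proof}

Consequently, $e_x\widetilde\cB e_y$ has a basis indexed by the chains in $\cL^\times$, where the empty chain corresponds to $b_{xy}$.
Define the \defn{type} of a chain $F_\ast$ to be $T(F_0)$, and give the empty chain type $\emptyset$.
Then
\[
 e_x\widetilde\cB e_y=\bigoplus_{T\subseteq I}K_T,
\]
where $K_T$ is the subcomplex spanned by the chains of type $T$.
Its differential is the simplicial boundary with the terms of smaller type omitted.

\begin{lem}\label{lem:types}
The complex $K_T$ is exact for $T\subsetneq I$.
The projection $\widetilde C_\bullet(\cL^\times)\to K_I$, which kills the chains of type other than $I$, is a quasi-isomorphism.
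\end{lem}

\begin{proof}
For $T\subseteq I$, let $W_T:=\{F\in\cL^\times\mid T(F)\subseteq T\}$.
The chains in $W_T$ are the chains whose type is contained in $T$.
Thus there is a surjection of complexes $\widetilde C_\bullet(W_T)\to K_T$.
Its kernel is filtered by the cardinality of the type, and the subquotients are direct sums of complexes $K_{T'}$ with $T'\subsetneq T$.
Since $W_I=\cL^\times$, both assertions follow by induction on $T$ once we show that $W_T$ is contractible for $T\subsetneq I$.

Let $\sigma$ agree with $x$ on $I\setminus T$ and vanish elsewhere.
Then $\sigma\neq0$, and
\[
 W_T=\{F\in\cL^\times\mid\Sep(F,\sigma)=\emptyset\}\supseteq\cL^\sigma\ni x.
\]
For $F\in W_T$, we have $\{F'\in\cL^\sigma\mid F'\geq F\}=\cL^{\sigma\circ F}$, and this set contains $F\circ x$.
By Lemma~\ref{lem:contractible}, the posets $\cL^\sigma$ and $\cL^{\sigma\circ F}$ are contractible.
The fibre lemma shows that $W_T$ is contractible.
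\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resolution}]
(1) Here $\cL^\times=\cL$ is contractible, so every $K_T$ is exact by Lemma~\ref{lem:types}.

(2) The order complex of $\cL^\times$ is an $(r-1)$-sphere.
Let $\omega=\sum\varepsilon(F_\ast)\langle F_\ast\rangle$ be a fundamental cycle.
The sum runs over the maximal chains, and each of them starts at a tope $F_0$.
By Lemma~\ref{lem:types}, the homology of $e_x\widetilde\cB e_y$ is free of rank one and lies in degree $r-1$.
It is generated by the image of $\omega$ in $K_I$.
A tope $z$ satisfies $T(z)=I$ exactly when $z\in[-x,-y]$, so this image is
\[
 \kappa(b_{x,-y}):=\sum_{F_\ast\colon F_0\in[-x,-y]}\varepsilon(F_\ast)\,(b_{xF_0}\otimes b_{F_0y})^{(F_\ast)}.
\]
Letting $x$ and $y$ vary, we obtain an $R$-linear map $\kappa$ that makes \eqref{eq:periodicity} exact.
It sends an element of degree $\one_I$ to one of degree $\one_E+\one_I$.

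It remains to check that $\kappa$ is a bimodule map.
Both $b_{wx}\,\kappa(b_{x,-y})$ and $\kappa(b_{wx}b_{x,-y})$ are sums of terms $\varepsilon(F_\ast)(b_{wz}\otimes b_{zy})^{(F_\ast)}$ with $z=F_0$.
The conditions on $z$ in the two sums are
\[
 \bigl(z\in[-x,-y]\text{ and }x\in[w,z]\bigr)
 \qquad\text{and}\qquad
 \bigl(x\in[w,-y]\text{ and }z\in[-w,-y]\bigr).
\]
We compare them one coordinate at a time.
If $w_i=x_i$, both say that $z_i\in\{-x_i,-y_i\}$.
If $w_i=-x_i$, both say that $z_i=x_i=-y_i$.
So $\kappa$ is left linear.

The product of $b_{x,-y}\in\Sigma_\iota$ with $b_{yw}$ is $b_{x,-y}b_{-y,-w}$, which is non-zero exactly when $y\in[w,-x]$.
Right linearity is therefore the same comparison with $x$ and $y$ exchanged.
\end{proof}

\subsection{The Gorenstein property}

\begin{cor}\label{cor:gorenstein}
For every $x\in X$, we have $\pdim_\Sigma I_x\leq\rk\cL$.
If $R$ is Gorenstein, then $\Sigma$ is a Gorenstein $R$-algebra.
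If $\idim_RR<\infty$, then $\Sigma$ has self-injective dimension at most $\rk\cL+\idim_RR$ on each side.
\end{cor}

\begin{proof}
If $0\in\cL$, then $I_x\cong P_{-x}$ by Lemma~\ref{lem:gate}(3).
Otherwise $I_x\otimes_\Sigma\cB$ is a resolution of $I_x$ of length at most $\rk\cL$.
By Lemma~\ref{lem:gate}(1) and (3),
\[
 I_xe_F=D(e_F\Sigma e_x)\cong D(\Sigma_Fe_{F\circ x})\cong e_{F\circ(-x)}\Sigma_F.
\]
Hence $I_x\otimes_\Sigma C_F\cong P_{F\circ(-x)}$, and the resolution is projective.

The anti-involution gives the same bound for $D\Sigma$ on the left.
Since $\Sigma$ is the distance algebra of the tope graph, the last two assertions follow from the criterion in \cite[Section 2.2]{CXa}.
It states that a bound $n$ on all $\pdim I_x$ makes $\Sigma$ Gorenstein over a Gorenstein ring $R$, and bounds its self-injective dimension by $n+\idim_RR$.
\end{proof}

\section{Finite generation}\label{sec:fg}

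Let $X$ be a tope space of a COM $\cL$ on $E$.
Extension groups of finitely generated $\NN^E$-graded modules or bimodules are multigraded.
We say that a class has \defn{weight} $\alpha$ if it is represented by a cocycle lowering degrees by $\alpha$.

\subsection{The classes attached to flats}

Suppose first that $\cL$ is an oriented matroid of rank $r\geq1$.
The sequence \eqref{eq:periodicity} gives a triangle of bimodules $\cB\to\Sigma\xrightarrow{\zeta}\Sigma_\iota[r]\to$, where $\zeta$ has weight $\one_E$.
For each module $M$, we obtain a triangle
\begin{equation}\label{eq:triangle}
 M\otimes_\Sigma\cB\longrightarrow M\xrightarrow{\ \zeta_M\ }M_\iota[r]\longrightarrow.
\end{equation}
Since $\Sigma_\iota\otimes_\Sigma\Sigma_\iota\cong\Sigma$, composing $\zeta$ with $\Sigma_\iota[r]\otimes_\Sigma\zeta$ gives a class
\[
 \chi(\cL)\in\HH^{2r}(\Sigma)\quad\text{of weight }2\cdot\one_E,
 \qquad\text{with}\qquad
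 \chi(\cL)_M=\pm\zeta_{M_\iota}[r]\circ\zeta_M.
\]

Now let $\cL$ be arbitrary, and let $U$ be a non-empty flat.
Then $\cL|_U$ is an oriented matroid, and $X$ is a subspace of $X|_U\times\{+,-\}^{E\setminus U}$. Define
\[
 \chi_U:=\rho_X\bigl(\chi(\cL|_U)\otimes1\bigr)\in\HH^{2r(U)}(\Sigma_X).
\]
This class has weight $2\cdot\one_U$.

\begin{lem}\label{lem:compatible}
Let $F\in\cL$, and let $U\subseteq Z(F)$ be a non-empty flat.
Under the identification $X_F\cong X|_{Z(F)}$, the class $\rho_{X_F}(\chi_U)$ is the class $\chi_U$ of the oriented matroid $\cL|_{Z(F)}$.
\end{lem}

\begin{proof}
Choose a cocycle $c$ for $\chi(\cL|_U)$.
By \eqref{eq:tensor-one}, the coefficient of $c\otimes1$ on a string through $x_0,\dots,x_n$ is the coefficient of $c$ on the string through $x_0|_U,\dots,x_n|_U$, unless some coordinate outside $U$ changes more than once.
In that case it is zero.
The coordinates outside $Z(F)$ are constant on $X_F$, so the two cocycles in question are equal.
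\end{proof}

\subsection{The finiteness theorem}

Let $H\subseteq\HH^*(\Sigma)$ be the $R$-subalgebra generated by the classes $\chi_U$.
It is commutative and noetherian.

\begin{thm}\label{thm:fg}
Let $M$ and $N$ be finitely generated $\Sigma$-modules, with $M$ projective over $R$.
Then $\Ext^*_\Sigma(M,N)$ is a finite $H$-module.
Moreover, $\HH^*(\Sigma)$ is a finite $H$-module.
\end{thm}

\begin{proof}
We prove the first assertion by induction on $|E|$.
If $E=\emptyset$, then $\Sigma=R$ and the assertion is clear.

Let $E\neq\emptyset$ and $F\in\cL^\times$.
The functor $-\otimes_{\Sigma_F}e_F\Sigma$ is exact and is left adjoint to the exact functor $(-)e_F$. Hence
\begin{equation}\label{eq:shapiro}
 \Ext^*_\Sigma(M\otimes_\Sigma C_F,N)\cong\Ext^*_{\Sigma_F}(Me_F,Ne_F).
\end{equation}
By Lemma~\ref{lem:restriction}, the algebra $H$ acts on the right-hand side through $\rho_{X_F}$.
By Lemma~\ref{lem:compatible}, the image of $H$ contains the corresponding algebra of $\cL|_{Z(F)}$.
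Since $|Z(F)|<|E|$, the module \eqref{eq:shapiro} is finite over $H$ by induction.
The complex $\cB$ is bounded and $H$ is noetherian, so $\Ext^*_\Sigma(M\otimes_\Sigma\cB,N)$ is finite over $H$ as well.
If $0\notin\cL$, we are done by Theorem~\ref{thm:resolution}(1).

Suppose that $0\in\cL$.
By \eqref{eq:triangle}, the cokernel of the $H$-linear map
\[
 \zeta_M^*\colon\Ext^{*-r}_\Sigma(M_\iota,N)\longrightarrow\Ext^*_\Sigma(M,N)
\]
embeds in $\Ext^*_\Sigma(M\otimes_\Sigma\cB,N)$, so it is finite over $H$.
The same holds with $M_\iota$ in place of $M$.
The composite of the two maps is multiplication by $\pm\chi_E$.
Therefore $\Ext^*_\Sigma(M,N)/\chi_E\Ext^*_\Sigma(M,N)$ is finite over $H$.
As $\chi_E$ has positive degree, induction on the degree shows that lifts of homogeneous generators of this quotient generate $\Ext^*_\Sigma(M,N)$.

For the second assertion, order the basis elements $b_{xy}$ by length.
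This gives a finite filtration of the bimodule $\Sigma$ with subquotients of the form $\Hom_R(S_x,S_y)$.
The Hochschild cohomology with coefficients in such a bimodule is the $H$-module $\Ext^*_\Sigma(S_x,S_y)$, which is finite by the first assertion.
\end{proof}

Taking $M=N=S$ proves Theorem~\ref{main:structure}(1).
It also proves that (4) implies (2) and (3) in Theorem~\ref{main:classification}.
Each of (2) and (3) implies (1), because a ring that is a finite left module over a left noetherian subring is left noetherian.

\section{From noetherian cohomology to oriented matroids}\label{sec:converse}

In this section, $R=\Bbbk$ and $X$ is an arbitrary metric space.
Put $\cE:=\MH^*(X;\Bbbk)$ and $b_n:=\dim_\Bbbk\cE^n$.
We extract two properties of $X$ from the ascending chain condition.
The first is that convex antipodal subsets are gated.
The second is that $d$ is a squared Euclidean distance.
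Together they place $X$ inside a cube.

\subsection{Gates}

The following lemma holds for any finite-dimensional algebra.
Its proof is an application of the ghost lemma, for which see~\cite{OS12} and the references there.

\begin{lem}\label{lem:ghost}
Let $A$ be a finite-dimensional algebra with radical $J$, and put $S:=A/J$.
Suppose that $\Ext^*_A(S,S)$ is left noetherian.
Let $K$ be a complex of $A$-modules such that
\[
 h(K):=\bigoplus_{n\in\mathbb Z}\Hom_{\mathsf D(A)}(K,S[n])
\]
is a finitely generated left $\Ext^*_A(S,S)$-module.
Then the total homology of $K$ is finite-dimensional.
\end{lem}

\begin{proof}
Homogeneous generators of $h(K)$ give a morphism $K\to L$, where $L$ is a finite sum of shifts of $S$, such that $h(L)\to h(K)$ is surjective.
Complete it to a triangle $K_1\xrightarrow{g_1}K\to L\to$.
Then $h(g_1)=0$, and $h(K_1)$ embeds in $h(L[-1])$.
By the noetherian hypothesis, $h(K_1)$ is again finitely generated.
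Choose $\lambda\geq1$ with $J^\lambda=0$, and iterate to obtain
\[
 K_\lambda\xrightarrow{g_\lambda}\cdots\xrightarrow{g_2}K_1\xrightarrow{g_1}K.
\]
Here $h(g_j)=0$ for every $j$, and the cone of each $g_j$ has finite-dimensional total homology.
By the octahedral axiom, so does the cone of the composite $g:=g_1\cdots g_\lambda$.

Let $M$ be a finite-dimensional module and let $u\colon K\to M[n]$ be a morphism.
Since $M/MJ$ is a summand of a finite sum of copies of $S$, the composite of $ug_1$ with $M[n]\to(M/MJ)[n]$ is zero.
So $ug_1$ factors through $MJ[n]$.
Repeating this argument shows that $ug$ factors through $MJ^\lambda[n]=0$.

Take $M=DA$. Since $\Hom_{\mathsf D(A)}(-,DA[n])\cong DH_n(-)$, we conclude that $g$ is zero on homology.
Hence the homology of $K$ embeds in that of the cone of $g$.
\end{proof}

\begin{prop}\label{prop:gated}
Suppose that $\cE$ is left noetherian, and let $Y\subseteq X$ be non-empty and convex.
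Then $e_Y\Sigma$ has finite projective dimension as a left $\Sigma_Y$-module.
If $Y$ is also antipodal, then it is gated.
\end{prop}

\begin{proof}
Convexity says that $e_Y\Sigma(1-e_Y)\Sigma e_Y=0$.
So $a\mapsto e_Yae_Y$ is an algebra homomorphism $\Sigma\to\Sigma_Y$.
Inflation along it is an exact functor, its composite with $(-)e_Y$ is the identity, and it sends $S_Y$ to a summand of $S$.
It follows that the ring homomorphism
\[
 \cE\longrightarrow\Ext^*_{\Sigma_Y}(S_Y,S_Y)
\]
induced by $(-)e_Y$ is surjective.

Let $K:=S_Y\Lotimes_{\Sigma_Y}e_Y\Sigma$.
By adjunction, $h(K)\cong\Ext^*_{\Sigma_Y}(S_Y,S_Y)$, with $\cE$ acting through the homomorphism above.
Thus $h(K)$ is cyclic.
Lemma~\ref{lem:ghost} gives $\Tor_n^{\Sigma_Y}(S_Y,e_Y\Sigma)=0$ for $n\gg0$, which is the first assertion.

If $Y$ is antipodal, then $\Sigma_Y$ is self-injective by Lemma~\ref{lem:gate}(3).
Modules of finite projective dimension over it are projective.
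So $e_Y\Sigma e_z$ is projective for every $z\in X$, and Lemma~\ref{lem:gate}(2) applies.
\end{proof}

\subsection{Growth and positivity}

Consider the real symmetric matrix $\Xi(q):=(q^{d(x,y)})_{x,y\in X}$, with $\Xi(0)$ the identity matrix.
The passage from its positivity to a Euclidean embedding goes back to Schoenberg~\cite{Sch38}; see~\cite{Mec13} for its role in the theory of magnitude.

\begin{prop}\label{prop:positive}
Suppose that $\limsup_nb_n^{1/n}\leq1$.
\begin{enumerate}
\item The matrix $\Xi(q)$ is positive definite for $0\leq q<1$. If $d$ takes integer values, this holds for $-1<q<1$.
\item There is a map $f$ from $X$ to a Euclidean space with $d(x,y)=\|f(x)-f(y)\|^2$ for all $x,y\in X$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $|X|\geq2$. Let $\epsilon$ be the least positive distance.

(1) Grade $\Sigma$ by giving $b_{xy}$ the degree $d(x,y)$.
Let $\beta_{n,\ell}(x,y)$ be the number of copies of $P_y$ generated in degree $\ell$ in the $n$-th term of the minimal graded projective resolution of $S_x$.
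By minimality, this number vanishes for $\ell<n\epsilon$.
Its sum over $x$, $y$ and $\ell$ is $b_n$.
For $q$ in the stated range, the series
\[
 \Upsilon(q)_{xy}:=\sum_{n,\ell}(-1)^n\beta_{n,\ell}(x,y)\,q^\ell
\]
is dominated by $\sum_nb_n|q|^{n\epsilon}<\infty$, so it converges absolutely.

Multiply the resolution of $S_x$ by $e_z$ and take the Euler characteristic in each degree.
This gives $\sum_y\Upsilon(q)_{xy}\,q^{d(y,z)}=\delta_{xz}$, so $\Xi(q)$ is invertible.
The eigenvalues of $\Xi(q)$ are real, depend continuously on $q$, and equal $1$ at $q=0$.
They are therefore positive throughout the range.

(2) Let $c\in\mathbb R^X$ satisfy $\sum_xc_x=0$.
By (1), we have $\sum_{x,y}c_xc_y(q^{d(x,y)}-1)\geq0$ for $0<q<1$.
Dividing by $1-q$ and letting $q\to1$ gives $\sum_{x,y}c_xc_yd(x,y)\leq0$.
Consequently, for a fixed $o\in X$, the matrix with entries $\frac12\bigl(d(x,o)+d(y,o)-d(x,y)\bigr)$ is positive semidefinite.
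Take for the $f(x)$ vectors having this Gram matrix.
\end{proof}

For graphs, the next lemma is a theorem of Roth and Winkler~\cite{RW86}.

\begin{lem}\label{lem:box}
Suppose that every edge of $X$ is gated, and that $d(x,y)=\|f(x)-f(y)\|^2$ for a map $f$ to a Euclidean space.
Then there are a finite set $E$, weights $w_i>0$ and an embedding $X\subseteq\{+,-\}^E$ with no constant coordinate, such that
\[
 d(x,y)=\sum_{i\in\Sep(x,y)}w_i\qquad(x,y\in X).
\]
Under this embedding, the edge graph of $X$ is an isometric subgraph of the cube.
\end{lem}

\begin{proof}
Let $\{x,y\}$ be an edge, and call $u:=f(y)-f(x)$ an edge vector.
For $z\in X$, we have
\begin{equation}\label{eq:two-values}
 \langle f(z)-f(x),u\rangle=\tfrac12\bigl(d(z,x)+d(x,y)-d(z,y)\bigr)\in\{0,\|u\|^2\},
\end{equation}
the two values corresponding to the two possible gates of $z$.
Hence any two edge vectors $u,u'$ satisfy
\[
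 |\langle u,u'\rangle|\in\{0,\|u\|^2\}\cap\{0,\|u'\|^2\}.
\]
So they are either orthogonal or equal up to sign.
Let $(u_i)_{i\in E}$ represent the edge vectors up to sign, and put $w_i:=\|u_i\|^2$.

Since $X$ is finite, any two points are joined by a path of edges whose lengths add up to their distance.
In particular, every difference $f(z)-f(z')$ lies in the span of the orthogonal vectors $u_i$.
By \eqref{eq:two-values}, the function $z\mapsto\langle f(z),u_i\rangle/w_i$ takes exactly two values, and these differ by $1$.
Labelling them $-$ and $+$ gives the embedding and the formula for $d$.

Each edge changes exactly one coordinate.
Along a path whose lengths add up to the distance, no coordinate changes twice.
So $x$ and $y$ are joined by a path with $|\Sep(x,y)|$ edges, and the edge graph is isometric in the cube.
\end{proof}

\begin{cor}\label{cor:growth}
If $G$ is a finite connected graph with $\limsup_nb_n(G)^{1/n}\leq1$, then $G$ is a partial cube.
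\end{cor}

\begin{proof}
By Proposition~\ref{prop:positive}(1) and continuity, $\Xi(-1)$ is positive semidefinite.
So there are unit vectors $v_x$ with $\langle v_x,v_y\rangle=(-1)^{d(x,y)}$.
Adjacent vertices have opposite vectors, and hence $G$ is bipartite.
In a bipartite graph every edge is gated.
Now apply Proposition~\ref{prop:positive}(2) and Lemma~\ref{lem:box}.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:converse}
If $\MH^*(X;\Bbbk)$ is left noetherian, then $X$ is isometric to a tope space of a COM, and its edge graph is the tope graph of this COM.
\end{thm}

\begin{proof}
Stephenson and Zhang~\cite{SZ97} proved that a locally finite $\NN$-graded algebra which is noetherian on one side has subexponential growth.
Thus $\limsup_nb_n^{1/n}\leq1$, and Proposition~\ref{prop:positive}(2) applies.
Every edge is gated by Proposition~\ref{prop:gated}.
So Lemma~\ref{lem:box} embeds $X$ in a weighted cube $\{+,-\}^E$, and the edge graph $G$ of $X$ is an isometric subgraph of the cube.

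Both $d$ and the path metric of $G$ have the intervals $[x,z]=\{y\in X\mid y_i\in\{x_i,z_i\}\text{ for all }i\}$.
They therefore have the same convex, antipodal and gated subsets.
By Proposition~\ref{prop:gated} and Theorem~\ref{thm:km}, the graph $G$ is the tope graph of a COM.

An isometric embedding of $G$ in a cube with no constant coordinate is unique up to permuting the coordinates and reversing signs, since the coordinates correspond to the Djokovi\'c--Winkler classes of edges; see \cite[Section 2]{KM20}.
So we may take this COM to have ground set $E$ and set of topes $X$.
Then $(X,d)$ is its tope space for the weights $w_i$.
\end{proof}

Together with Theorem~\ref{thm:fg}, this proves Theorem~\ref{main:classification}.

\begin{cor}\label{cor:om}
A finite connected graph $G$ is the tope graph of an oriented matroid if and only if $\Sigma_G$ is self-injective and $\MH^*(G;\Bbbk)$ is noetherian.
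\end{cor}

\begin{proof}
The algebra $\Sigma_G$ is self-injective if and only if $G$ is antipodal~\cite{CXb}.
The tope graphs of oriented matroids are the antipodal tope graphs of COMs~\cite{KM20}.
Now use Theorem~\ref{main:classification}.
\end{proof}

\begin{rmk}
The equivalence of (1) and (4) in Theorem~\ref{main:classification} also holds over $\mathbb Z$, and over any noetherian domain $R$.
One direction is Theorem~\ref{thm:fg}.
For the other, the magnitude cohomology over the fraction field is a central localization of $\MH^*(X;R)$, so it inherits the noetherian property.
\end{rmk}

\section{Hochschild cohomology modulo nilpotents}\label{sec:centre}

Let $X$ be a tope space of a COM $\cL$ on $E$, and keep $R=\Bbbk$ and $\cE=\MH^*(X;\Bbbk)$.

\subsection{The weight spaces}

For $x\in X$ and $U\subseteq E$, let $x\setminus U$ be obtained from $x$ by setting the coordinates in $U$ to zero, and let $x^U$ be obtained by reversing them.
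We call $U$ a \defn{flat at $x$} if $x\setminus U\in\cL$.

The \defn{level sets} of $\alpha\in\NN^E$ are $U_j(\alpha):=\{i\mid\alpha_i\geq j\}$ for $j\geq1$.
We call $\alpha$ \defn{admissible at $x$} if all of them are flats at $x$.
Let $\cE_\alpha(x)$ be the part of weight $\alpha$ in $\Ext^*_\Sigma(S_x,S)$.
By the bar resolution, it is the cohomology of a complex of functions on the tuples
\begin{equation}\label{eq:tuples}
 (x_0,\dots,x_n)\qquad\text{with }x_0=x\text{ and }\sum_{k=1}^n\one_{\Sep(x_{k-1},x_k)}=\alpha.
\end{equation}
The last point $x_n$ is obtained from $x$ by reversing the coordinates at which $\alpha$ is odd.

For arrangements and oriented matroids, part (1) of the next result is due to Koizumi and Liu~\cite{Koi26a,Liu26,Koi26b}.

\begin{prop}\label{prop:weights}
Let $x\in X$ and $\alpha\in\NN^E$.
\begin{enumerate}
\item If $\alpha$ is admissible at $x$, then $\cE_\alpha(x)$ is one-dimensional and lies in cohomological degree $\sum_jr(U_j(\alpha))$. Otherwise it is zero.
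\item Suppose that $\alpha$ is admissible at $x$. Let $U$ be a non-empty flat at $x$ that is comparable with every level set of $\alpha$. Then $\chi_U\colon\cE_\alpha(x)\to\cE_{\alpha+2\cdot\one_U}(x)$ is bijective.
\end{enumerate}
\end{prop}

\begin{proof}
Let $W\supseteq\supp\alpha$.
The tuples \eqref{eq:tuples} stay in $Y:=\{y\in X\mid y\geq x\setminus W\}$, so restriction to $Y$ does not change $\cE_\alpha(x)$.
The set $Y$ is a tope space of the COM $\cL^{x\setminus W}|_W$.
A subset of $W$ is a flat at $x$ for this COM if and only if it is one for $\cL$, and the ranks agree.

Next suppose that $\supp\alpha=E\neq\emptyset$.
For $F\in\cL^\times$, all weights of $\Ext^*_{\Sigma_F}(S_xe_F,Se_F)$ are supported in $Z(F)\neq E$.
By \eqref{eq:shapiro}, the space $\Ext^*_\Sigma(S_x\otimes_\Sigma\cB,S)$ therefore vanishes in weight $\alpha$.
If $0\notin\cL$, then $\cE_\alpha(x)=0$ by Theorem~\ref{thm:resolution}(1).
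If $0\in\cL$, then $(S_x)_\iota=S_{-x}$, and \eqref{eq:triangle} gives an $H$-linear bijection
\begin{equation}\label{eq:shift}
 \zeta_{S_x}^*\colon\cE_{\alpha-\one_E}(-x)\xrightarrow{\ \sim\ }\cE_\alpha(x)
\end{equation}
that raises the cohomological degree by $r(E)$.
In this case $x$ and $-x$ have the same flats.

We prove both parts by induction on $\sum_i\alpha_i$.

(1) The case $\alpha=0$ is clear.
Otherwise restrict to $W=\supp\alpha$ and apply the previous paragraph.
The level sets of $\alpha-\one_W$ are $U_2(\alpha),U_3(\alpha),\dots$, so the induction hypothesis finishes the proof.

(2) The set $W:=U\cup\supp\alpha$ equals $U$ or $\supp\alpha$, so it is a flat at $x$.
By Lemmas~\ref{lem:restriction} and~\ref{lem:compatible}, we may restrict to the corresponding face and assume that $W=E$ and $0\in\cL$.
If $U=E$, then $\chi_U$ is, up to sign, a composite of two bijections of the form \eqref{eq:shift}.
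Otherwise $\supp\alpha=E$.
Then \eqref{eq:shift}, for $\alpha$ and for $\alpha+2\cdot\one_U$, reduces the claim to the same claim for $\alpha-\one_E$ and $-x$.
\end{proof}

\subsection{The centre}

We need one standard consequence of the elimination axiom.

\begin{lem}\label{lem:wall}
Let $F\neq F'$ be elements of $\cL$ with $Z(F)=Z(F')$.
Then there is $F''<F$ in $\cL$ with $Z(F'')\subseteq Z(F)\cup\Sep(F,F')$.
\end{lem}

\begin{proof}
Use induction on $|\Sep(F,F')|$.
Apply (SE) to some $i\in\Sep(F,F')$ to get $F''$.
If $F''\leq F$, we are done.
Otherwise $F''\circ F$ differs from $F$, has the same zero set, and satisfies $\Sep(F,F''\circ F)\subseteq\Sep(F,F')\setminus\{i\}$.
The induction hypothesis applies to $F$ and $F''\circ F$.
\end{proof}

Let $\mathcal A$ be the set of $\alpha\in\NN^E$ whose level sets are all flats.
Taking non-empty level sets identifies $\mathcal A$ with the set of sequences $U_1\supseteq\cdots\supseteq U_m$ of non-empty flats, with $m\geq0$.
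Put $\chi^\alpha:=\chi_{U_1}\cdots\chi_{U_m}$.

\begin{thm}\label{thm:centre}
The elements $\varphi(\chi^\alpha)$ for $\alpha\in\mathcal A$ form a basis of the graded centre of $\cE$.
The kernel of $\varphi$ is the set of nilpotent elements of $\HH^*(\Sigma)$.
Consequently, $\HH^*(\Sigma)$ modulo nilpotents is isomorphic to the graded centre of $\cE$, and its Krull dimension is $\rk\cL$.
\end{thm}

\begin{proof}
Let $\alpha\in\mathcal A$ have level sets $U_1\supseteq\cdots\supseteq U_m$, and put $U_0:=E$ and $U_{m+1}:=\emptyset$.
Let $X_\alpha$ be the set of topes at which $\alpha$ is admissible.
This set is non-empty: if $Z(F_j)=U_j$ and $y\in X$, then it contains $F_1\circ\cdots\circ F_m\circ y$.
Write $1_x\in\cE^0$ for the identity of $S_x$.
Repeated use of Proposition~\ref{prop:weights}(2) shows that $\varphi(\chi^\alpha)1_x$ spans $\cE_{2\alpha}(x)$ for $x\in X_\alpha$.
In particular, $\varphi(\chi^\alpha)\neq0$.

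The graded centre is spanned by elements that are homogeneous for the weight.
Let $c\neq0$ be one of them.
It commutes with every $1_x$, so it lies in $\bigoplus_x\Ext^*_\Sigma(S_x,S_x)$ and its weight has the form $2\alpha$.
By Proposition~\ref{prop:weights}(1), we have $\alpha\in\mathcal A$, the cohomological degree of $c$ is even, and
\[
 c=\sum_{x\in X_\alpha}c_x\,\varphi(\chi^\alpha)1_x\qquad\text{with }c_x\in\Bbbk.
\]
We claim that $c_x$ does not depend on $x$.

Let $x\in X_\alpha$, and let $V$ be a flat at $x$ that is comparable with every $U_j$.
Then $x^V=(x\setminus V)\circ(-x)$ is a tope.
It lies in $X_\alpha$, since $x^V\setminus U_j$ equals $x\setminus U_j$ if $U_j\supseteq V$, and equals $(x\setminus V)\circ(-(x\setminus U_j))$ if $U_j\subseteq V$.
Choose $0\neq\xi\in\cE_{\one_V}(x)\subseteq\Ext^*_\Sigma(S_x,S_{x^V})$.
Proposition~\ref{prop:weights}(2) gives $\varphi(\chi^\alpha)\xi\neq0$.
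The equation $c\xi=\xi c$ therefore yields $c_x=c_{x^V}$.

Now let $x\neq y$ be in $X_\alpha$.
Take the least $j\geq0$ such that $x$ and $y$ differ somewhere outside $U_{j+1}$; they then agree outside $U_j$.
Apply Lemma~\ref{lem:wall} to $x\setminus U_{j+1}$ and $y\setminus U_{j+1}$.
We get a flat $V$ at $x$ with
\[
 U_{j+1}\subsetneq V\subseteq U_j\qquad\text{and}\qquad V\setminus U_{j+1}\subseteq\Sep(x,y).
\]
Reversing first $V$ and then $U_{j+1}$ takes $x$ to a tope $x'\in X_\alpha$ with $c_{x'}=c_x$ and $\Sep(x',y)\subsetneq\Sep(x,y)$.
The claim follows by induction, and this proves the first assertion.

The graded centre is thus commutative and $\NN^E$-graded.
None of its non-zero homogeneous elements is nilpotent, because $(\chi^\alpha)^n=\chi^{n\alpha}$.
By considering leading terms, we see that it is reduced.
So $\ker\varphi$ contains every nilpotent element.

Conversely, $\ker\varphi$ is nilpotent, as observed in~\cite{SS04}.
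Indeed, the bimodule $\Sigma/J$ is a summand of $\Hom_\Bbbk(S,S)$, so every class in $\ker\varphi$ is represented by a cocycle with values in the nilpotent ideal $J$.

Finally, the basis shows that the graded centre has the Hilbert series of the Stanley--Reisner ring of the order complex of the poset of non-empty flats, where the variable of $U$ has degree $2r(U)$.
Its pole at $1$ has order equal to the largest size of a chain in this poset, which is $\rk\cL$.
\end{proof}

\begin{eg}
Take $X=\mathcal J(P)$ as in Example~\ref{eg:lattice}.
The distance algebra of a face is a tensor power of that of an edge.
By the K\"unneth formula and Lemma~\ref{lem:compatible}, the monomial $\prod_{a\in P}\varphi(\chi_{\{a\}})^{\alpha_a}$ is non-zero when $\supp\alpha$ is an antichain.
It is zero otherwise, by Proposition~\ref{prop:weights}(1).
Hence $\HH^*(\Sigma)$ modulo nilpotents is
\[
 \Bbbk[t_a\mid a\in P]\big/(t_at_b\mid a<b),\qquad\deg t_a=2.
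\]
\end{eg}

\section{Observations about growth}\label{sec:growth}

Put $p_X(t):=\sum_nb_n(X)t^n$.
For a tope space, Proposition~\ref{prop:weights}(1) gives
\begin{equation}\label{eq:poincare}
 p_X(t)=\sum_{x\in X}\ \sum_{U_1\supsetneq\cdots\supsetneq U_m}\ \prod_{j=1}^m\frac{t^{r(U_j)}}{1-t^{r(U_j)}},
\end{equation}
where the inner sum runs over the chains of non-empty flats at $x$, including the empty chain.
In particular, the Betti numbers grow polynomially.
The following example shows that the converse fails, so that Proposition~\ref{prop:gated} cannot be replaced by an argument about growth.

\begin{eg}\label{eg:polynomial}
Let $Q:=\{+,-\}^3$, let $Y\subseteq Q$ be the hexagon obtained by removing the two constant sign vectors, and put
\[
 X:=(Y\times\{+\})\cup(Q\times\{-\})\subseteq\{+,-\}^4.
\]
This is a partial cube with $14$ vertices, and it is one of the excluded minors of~\cite{KM20}.
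The subset $Y\times\{+\}$ is convex and antipodal.
It is not gated, since $(+,+,+,-)$ has three nearest points in it.
By Proposition~\ref{prop:gated}, the ring $\MH^*(X;\Bbbk)$ is not noetherian.

Write $A:=\Sigma_Q$, $e:=e_Y$ and $B:=eAe=\Sigma_Y$.
Then $\Sigma_X$ is the trivial extension of $B\times A$ by the bimodule $eA\oplus Ae$.
Split the bar complex computing $\Tor^{\Sigma_X}(S,S)$ according to the number $n$ of changes in the last coordinate.
The part with $n=0$ contributes $p_Y+p_Q$.

For $n\geq1$, we get two summands, each shifted by $n$.
Each is a derived tensor product of $n$ alternating factors $eA$ and $Ae$, with $S_Y$ or $S_Q$ at each end.
We have
\[
 eA\Lotimes_AAe\cong B,\qquad eA\Lotimes_AS_Q\cong S_Y,\qquad S_Q\Lotimes_AAe\cong S_Y,
\]
so each summand is $S_Y\Lotimes_BS_Y$.
Formula \eqref{eq:poincare} gives $p_Q=8/(1-t)^3$ and $p_Y=6/(1-t)^2$. Therefore
\[
 p_X(t)=p_Q+p_Y+\frac{2t}{1-t}\,p_Y=\frac{14+6t}{(1-t)^3}.
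\]
\end{eg}

By Theorem~\ref{main:growth}, the following question only concerns partial cubes. We leave it open.

\begin{que}
Do the magnitude Betti numbers of every finite connected graph grow either polynomially or exponentially?
\end{que}

\end{document}
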